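\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Mf}{\mathbf{Mf}}
\newcommand{\Cube}{\mathbf{Cube}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\upi}{\underline{\pi}}
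\newcommand{\const}{\mathrm{const}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\KU}{\mathbf{KU}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title{Character diagrams for arbitrary sheaves of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in each degree, the cohomology of an arbitrary sheaf of spectra on smooth manifolds is given by a Hopkins-Singer construction. It has a curvature with values in a sheaf of abelian groups, and it sits in a canonical hexagon whose diagonals give short exact sequences. This sharpens the differential cohomology diagram of Bunke, Nikolaus and V\"olkl. For sheaves with values in any stable presentable $\infty$-category we prove that their homotopy formula is local, and that descent amounts to a single equation on cubes. Finally we settle their problem on differential $K$-theory of Snaith type. The versions without connections are just topological $K$-theory, and for the version with connections the desired comparison map does not exist.
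\end{abstract}

\tableofcontents

\section{Introduction}

A differential cohomology class on a manifold determines a class in a generalized cohomology theory and a closed differential form, its curvature. For the characters of Cheeger-Simons \cite{CS} and the theories of Hopkins-Singer \cite{HS}, the relations between these objects are recorded in a hexagon, the character diagram of Simons-Sullivan \cite{SS}. Two of its properties are basic for the axiomatic approach of \cite{SS} and \cite{BS}. The curvature is local, i.e.\ it is a section of a sheaf of abelian groups. And the two diagonals give short exact sequences.

Bunke, Nikolaus and V\"olkl \cite{BNV} discovered that a hexagon of the same shape, together with a homotopy formula, exists for every sheaf $\hat E$ on manifolds with values in a stable presentable $\infty$-category. Their theorem underlies the account in \cite{ADH}. There are versions for cohesive topoi \cite{Sch} and for higher groups \cite{Mye}. In this generality both properties are lost. The curvature is a hypercohomology class, which can vanish locally without being zero, and the diagonals are exact only in the middle, see Section \ref{exfail}. Our aim is to recover both properties without any assumption on the sheaf.

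\bigskip

We first show in Theorem \ref{local} that the homotopy formula is local. The integration map of \cite{BNV} factors, naturally in $\hat E$, over the restriction to the members of any open covering of $\Delta^1\times M$. No gluing data on the overlaps are needed.

The main result is Theorem \ref{main}. Let $\hat E$ be a sheaf of spectra, and let $Z^m$ be the sheaf of abelian groups associated to $M\mapsto \hat E^m(M)/\hat E^m(*)$. We refine the map from the secondary theory $S(\hat E)$ to the underlying theory $U(\hat E)$ to a filtration
$$S(\hat E)\to\dots\to T_{m-1}\to T_m\to\dots\to U(\hat E)$$
whose graded pieces are chain complexes $C_m$. Each $C_m$ has a de Rham resolution $\dots\to\Omega_m^{m-2}\to\Omega_m^{m-1}\to Z^m$, in which all terms to the left of $Z^m$ are fine sheaves. The theorem says that $\hat E^m$ is the Hopkins-Singer group built from this resolution and the map $T_m\to HC_m$. In particular there are exact sequences
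\begin{gather*}
0\to H^m(M;T_{m-1})\to\hat E^m(M)\to Z^m(M)\ ,\\
H^{m-1}(M;T_m)\to\Omega_m^{m-1}(M)/\im(d)\to\hat E^m(M)\to H^m(M;T_m)\to0\ .
\end{gather*}
The two topological corners $H^m(-;T_{m-1})$ and $H^m(-;T_m)$ are the largest homotopy invariant subfunctor and the largest homotopy invariant quotient of $\hat E^m$.

The classification in \cite[Prop.~3.5]{BNV} reduces arbitrary sheaves to pure ones, i.e.\ those which vanish on the point, but it does not describe the pure sheaves. Theorem \ref{class} describes all sheaves at once. They are the functors on smooth cubes which satisfy one explicit equation in the homotopy category.

\bigskip

The examples in Section \ref{examples} show that the form of Theorem \ref{main} is forced. The topological corners must depend on the degree, any abelian sheaf vanishing on the point can occur as $Z^m$, and one cannot treat all degrees by a single chain complex.

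In Section \ref{snaith} we consider the problem posed at the end of \cite[Sec.~6.3]{BNV}. It asks for maps
\begin{equation}\label{problem}
\widehat\ku\to\widehat\KU_{Snaith}\ ,\qquad \widehat\ku^\nabla\to\widehat\KU^\nabla_{Snaith,0}
\end{equation}
from the $K$-theory sheaves of vector bundles, without and with connection, to smooth versions of Snaith's construction. Locality implies that $\widehat\KU_{Snaith}$ is a constant sheaf, so the canonical map $\ku\to\KU$ has a unique refinement of the first kind (Theorem \ref{sn1}). It has no refinement of the second kind. In fact, every map of the second kind induces zero on the homotopy groups of the underlying spectra (Theorem \ref{sn2}).

\bigskip

The technical results are collected in Section \ref{tech}, and several of them have predecessors. The proof of Proposition \ref{steenrod} adapts the classical argument for the homotopy invariance of fibre bundles \cite[\S 11]{St}. Principal bundles for diffeological groups over $\R^n$ are trivial \cite[8.19]{IZ}. More generally, by work of Pavlov \cite{Pav1} and Sati-Schreiber \cite{SaS}, the delooping of a sheaf of higher groups on cartesian spaces is again a sheaf, see \cite[Sec.~5]{Min}. This gives Lemma \ref{contr} for $\R^n$. Berwick-Evans, Boavida de Brito and Pavlov \cite{BBP} proved that concordance classes of sections of any sheaf of spaces are representable. Their theorem and its algebraic version \cite{Pav2} are the antecedents of the first assertion of Proposition \ref{conn}, and they already give the representability of the homotopy invariant quotient of $\hat E^m$. We include short proofs of the statements we need on the site of manifolds with corners.

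\section{Sheaves on manifolds and their truncations}\label{prelim}

We adopt the setting and most of the notation of \cite{BNV}, and we cite the arXiv version of that paper. Thus $\Mf$ is the site of smooth manifolds with corners, with the topology of open coverings. Manifolds are Hausdorff, second countable and finite-dimensional. The letter $\bC$ denotes a stable presentable $\infty$-category, $\Sh(\bC)$ is the $\infty$-category of $\bC$-valued sheaves on $\Mf$, and $L$ is sheafification.

We write $\partial_0,\partial_1:M\to\Delta^1\times M$ for the inclusions at $0$ and $1$, and $\pr$ for the projection to $M$. A presheaf is homotopy invariant if it inverts all these projections. We will often use the map
$$\mu:\Delta^1\times\Delta^1\times M\to\Delta^1\times M\ ,\qquad \mu(s,t,p):=(st,p)\ .$$
For a presheaf $F$ and a manifold $X$ we set
$$I_XF:=F(X\times-)\ ,\qquad \bs F:=\colim_{\Delta^{op}}I_{\Delta^\bullet}F\ ,$$
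where the colimit is taken in presheaves.

By \cite[Sec.~2]{BNV} the functor $\const$ identifies $\bC$ with the homotopy invariant sheaves. Its right adjoint $S$ is the evaluation at the point, and it has a left adjoint $U$. With $\cS:=\const\circ S$ and $\cH:=\const\circ U$ one defines exact functors $\cA$ and $\cZ$ by the fibre sequences
$$\cA\stackrel{a}{\to}\id\stackrel{I}{\to}\cH\ ,\qquad \cS\to\id\stackrel{R}{\to}\cZ\ .$$
Both annihilate constant sheaves, and $U\circ\cA\simeq0$. A sheaf is called pure if it vanishes on the point.

\begin{theorem}[{\cite[Lemma 7.5, Prop.~3.5, Thm.~3.2]{BNV}}]\label{bnv}$\ $
\begin{enumerate}
\item For every presheaf $F$ the presheaf $\bs F$ is homotopy invariant. On sheaves we have $\cH\simeq L\circ\bs$.
\item For every $\hat E\in\Sh(\bC)$ the following square is cartesian:
\begin{equation}\label{fracture}
\xymatrix{\hat E\ar[r]^-R\ar[d]_I&\cZ(\hat E)\ar[d]\\ \cH(\hat E)\ar[r]&\cH(\cZ(\hat E))\ .}
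\end{equation}
\item There is a natural map $\int:I_{\Delta^1}\cZ(\hat E)\to\cA(\hat E)$ such that $\int\circ\,\pr^*\simeq0$ and $\partial_1^*-\partial_0^*\simeq a\circ\int\circ R$.
\end{enumerate}
\end{theorem}

For a sheaf of spectra we put $\hat E^m(M):=\pi_{-m}\hat E(M)$, and for a spectrum $T$ we put $H^m(M;T):=\const(T)^m(M)$. A chain complex $C$ is used as coefficients through its Eilenberg-MacLane spectrum $HC$. The differential cohomology diagram of \cite{BNV} is assembled from the long exact sequences of the two rows and the two columns of \eqref{fracture}.

Let $\bS[M]\in\Sh(\Sp)$ be the sheaf which corepresents the evaluation at $M$. The category $\Sh(\bC)$ is equivalent to the category of limit preserving functors $\Sh(\Sp)^{op}\to\bC$, and also to that of limit preserving functors $\bC^{op}\to\Sh(\Sp)$, see \cite[Sec.~1.3.1]{SAG} and \cite[Sec.~4.8]{HA}. The first description sends $\bS[M]$ to $\hat E(M)$. The second sends $c$ to the sheaf of mapping spectra $\map(c,\hat E(-))$.

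\bigskip

Let now $F$ be a sheaf of spectra. We call a class in $\pi_kF(M)$ \emph{locally trivial} if it vanishes on the members of some open covering. We write $\upi_kF$ for the sheaf of abelian groups associated to $\pi_kF(-)$, and we call $F$ \emph{$n$-connective} if $\upi_kF=0$ for $k<n$. We will use three standard facts.

\begin{enumerate}
\item[(a)] The connective sheaves define a $t$-structure on $\Sh(\Sp)$ whose heart is the category of sheaves of abelian groups \cite[Prop.~1.3.2.7]{SAG}. The spectrum $(\tau_{\le n}F)(M)$ has no homotopy above degree $n$, and its $n$-th homotopy group is $(\upi_nF)(M)$. We write $HZ$ for the object of the heart given by an abelian sheaf $Z$.
\item[(b)] If $F$ is $n$-connective, then the spectrum $F(M)$ is $(n-\dim M)$-connective. This follows from the bound on the homotopy dimension in \cite[Thm.~7.2.3.6]{HTT}.
\item[(c)] The evaluation at a compact manifold preserves filtered colimits of sheaves \cite[Cor.~7.3.4.12]{HTT}.
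\end{enumerate}

Since $(\upi_kF)(*)=\pi_kF(*)$, truncations of pure sheaves are pure. By (b) the homotopy sheaves detect equivalences. Every point of a manifold with corners has a basis of neighbourhoods diffeomorphic to a cube $\square^n:=[0,1]^n$. Hence the evaluations at cubes detect equivalences, too.

\section{Local structures in the stable case}\label{structures}

This section contains the general results. We start with the homotopy formula.

\begin{theorem}[Local homotopy formula]\label{local}
Let $\cV=(V_i)$ be an open covering of $\Delta^1\times M$, and let $\res$ denote the restriction to its members. There are maps
$$\theta:\prod_i\hat E(V_i)\to\hat E(\Delta^1\times M)\ ,\qquad \int_\cV:\prod_i\cZ(\hat E)(V_i)\to\cA(\hat E)(M)\ ,$$
natural in $\hat E\in\Sh(\bC)$, such that $\theta\circ\res\simeq\id-\pr^*\partial_0^*$ and $\int\simeq\int_\cV\circ\,\res$. In particular
$$\partial_1^*-\partial_0^*\simeq a\circ\int_\cV\circ\,\res\circ R\ .$$
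\end{theorem}

\begin{proof}
We form the cofibre sequence
$$\bigoplus_i\bS[V_i]\to\bS[\Delta^1\times M]\stackrel{q}{\to}Q$$
and regard $q$ as a class in $Q^0(\Delta^1\times M)$. It vanishes on every $V_i$. Proposition \ref{steenrod} gives $q=\pr^*\partial_0^*q$, i.e.\ $q\circ(\id-\bS[\partial_0\circ\pr])\simeq0$. Hence $\id-\bS[\partial_0\circ\pr]$ lifts to a map $\bS[\Delta^1\times M]\to\bigoplus_i\bS[V_i]$. Applying $\hat E$ to this lift we get $\theta$.

We let $\int_\cV$ be the composition of $\int$ with the map $\theta$ for the sheaf $\cZ(\hat E)$. Since $\int\circ\,\pr^*\simeq0$ we have $\int_\cV\circ\,\res\simeq\int\circ\,(\id-\pr^*\partial_0^*)\simeq\int$.
\end{proof}

So the failure of homotopy invariance depends only on the germs of the curvature. This suggests the following definitions. We fix a sheaf of spectra $\hat E$.

\begin{ddd}\label{data}
For $m\in\Z$ we set
$$Z^m:=\upi_{-m}\cZ(\hat E)\ ,\qquad \hat E_m:=\hat E\times_{\cZ(\hat E)}\tau_{\ge-m}\cZ(\hat E)\ ,\qquad T_m:=U(\hat E_m)\ .$$
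We let $\Omega_m^\bullet$ be the normalized complex of the simplicial abelian sheaf $Z^m(\Delta^\bullet\times-)$, placed in degrees $\le m$, and we put $C_m:=\Omega_m^\bullet(*)$.
\end{ddd}

Explicitly, $\Omega_m^m=Z^m$. For $k\ge1$ the group $\Omega_m^{m-k}(M)$ consists of the elements of $Z^m(\Delta^k\times M)$ which vanish on all facets of $\Delta^k$ containing the vertex $0$. The differential $d$ is the restriction to the remaining facet.

The map $\upi_k\cS(\hat E)\to\upi_k\hat E$ is injective for all $k$, as one sees by restricting to points. Therefore $Z^m$ is the sheaf associated to $M\mapsto\hat E^m(M)/\hat E^m(*)$. We call the resulting map
$$R_m:\hat E^m(M)\to Z^m(M)$$
the \emph{local curvature}. Note that $Z^m$, $\Omega_m^\bullet$ and $R_m$ depend only on the group-valued functor $\hat E^m$. The next lemma says that $\Omega_m^\bullet$ behaves like a truncated de Rham complex.

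\begin{lem}\label{derham}$\ $
\begin{enumerate}
\item For $k\ge1$ the restriction of $\Omega_m^{m-k}$ to any manifold is a fine sheaf.
\item If $M$ is smoothly contractible, then $C_m\to\Omega_m^\bullet(M)$ is a quasi-isomorphism.
\item The sheaf $P:=\Sigma^{-m}HZ^m$ satisfies $U(P)\simeq HC_m$, and for every manifold $M$ we have
$$\cA(P)^{m+1}(M)=0\ ,\qquad \cA(P)^m(M)\cong\Omega_m^{m-1}(M)/\im(d)\ .$$
Under this isomorphism $\cA(P)^m(M)\to P^m(M)=Z^m(M)$ is the differential $d$.
\end{enumerate}
\end{lem}

\begin{proof}
We place the vertex $0$ of $\Delta^k$ at the origin of $\R^k$. For a smooth function $\tau:M\to[0,1]$ the map $h_\tau(t,p):=(\tau(p)t,p)$ preserves the facets through $0$. So it acts on the restriction of $\Omega_m^{m-k}$ to $M$, with $h_0^*=0$ and $h_1^*=\id$. Let $\tau_0=0,\tau_1,\dots$ be the partial sums of a locally finite partition of unity. Then the endomorphisms $h_{\tau_j}^*-h_{\tau_{j-1}}^*$ add up to the identity, and the $j$-th one is supported in $\supp(\tau_j-\tau_{j-1})$. This shows 1.

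Assertion 2 is Theorem \ref{bnv}, 1., for $Z^m$ considered as a presheaf of chain complexes.

For 3.\ we shift degrees and write $Z:=Z^m$. The proof of Proposition \ref{conn} shows that $\cA(HZ)(M)\simeq\Sigma^{-1}\colim_{\Delta^{op}}D_\bullet(M)$, where $D_j(M)$ is the cofibre of $HZ(M)\to HZ(\Delta^j\times M)$, and that $D_j(M)$ is connective. Being a retract of $HZ(\Delta^j\times M)$, it has no positive homotopy groups either. Hence it is the Eilenberg-MacLane spectrum of $Z(\Delta^j\times M)/Z(M)$. The normalized complex of this simplicial group is that of $Z(\Delta^\bullet\times M)$ with the term in simplicial degree $0$ removed. This gives both formulas for $\cA(P)$.

The map to $Z(M)$ is the boundary map of the exact sequence of simplicial groups
$$0\to Z(M)\to Z(\Delta^\bullet\times M)\to Z(\Delta^\bullet\times M)/Z(M)\to0\ .$$
It is therefore $d$, if we fix the sign of the identification accordingly. Finally $Z(*)=0$, so that $U(P)\simeq\Sigma\cA(P)(*)\simeq HC_m$.
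\end{proof}

\begin{lem}\label{filt}
There are natural fibre sequences $T_{m-1}\to T_m\stackrel{\phi_m}{\longrightarrow}HC_m$ and equivalences
$$\lim_{m\to-\infty}T_m\simeq S(\hat E)\ ,\qquad \colim_{m\to\infty}T_m\simeq U(\hat E)\ .$$
\end{lem}

\begin{proof}
By construction we have fibre sequences
\begin{gather}
\hat E_{m-1}\to\hat E_m\to\Sigma^{-m}HZ^m\ ,\label{seq1}\\
\cS(\hat E)\to\hat E_m\to\tau_{\ge-m}\cZ(\hat E)\ ,\label{seq2}\\
\hat E_m\to\hat E\to\tau_{\le-m-1}\cZ(\hat E)\ .\label{seq3}
\end{gather}
The first assertion follows by applying $U$ to \eqref{seq1}. The functor $U$ preserves connectivity since its right adjoint preserves coconnectivity. By \eqref{seq2} the cofibre of $S(\hat E)\to T_m$ is thus $(-m)$-connective, which determines the limit. By \eqref{seq3} and (a) we have $\colim_m\hat E_m\simeq\hat E$, and $U$ preserves colimits.
\end{proof}

\begin{theorem}[Character diagram]\label{main}
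Let $\hat E$ be any sheaf of spectra and $m\in\Z$.
\begin{enumerate}
\item Define $\hat E\langle m\rangle$ by the pull-back of Hopkins-Singer type
\begin{equation}\label{hs}
\xymatrix{\hat E\langle m\rangle\ar[r]\ar[d]&\Sigma^{-m}HZ^m\ar[d]^I\\ \const(T_m)\ar[r]^-{\phi_m}&\const(HC_m)\ .}
\end{equation}
There is an isomorphism $\hat E^m(M)\cong\hat E\langle m\rangle^m(M)$ which is natural in $\hat E$ and $M$.
\item There is a natural commutative diagram
{\small
\begin{equation}\label{hexagon}
\xymatrix@C=-0.2pc{&\Omega_m^{m-1}(M)/\im(d)\ar[rr]^-d\ar[dr]^{a_m}&&Z^m(M)\ar@{>>}[dr]&\\
H^{m-1}(M;C_m)\ar@{^{(}->}[ur]\ar[dr]&&\hat E^m(M)\ar[ur]^{R_m}\ar@{>>}[dr]^{I_m}&&H^m(M;C_m)\\
&H^m(M;T_{m-1})\ar@{^{(}->}[ur]\ar[rr]&&H^m(M;T_m)\ar[ur]_{\phi_m}&}
\end{equation}}%
with injections and surjections as marked. The upper path, the lower path and both diagonals are exact. The kernel of $a_m$ is the image of $H^{m-1}(M;T_m)$. The image of $R_m$ consists of the elements whose class in $H^m(M;C_m)$ lifts to $H^m(M;T_m)$.
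\item For $z\in Z^m(\Delta^1\times M)$ let $\int z$ be the element $z-\pr^*\partial_0^*z$ of $\Omega_m^{m-1}(M)$. Then every $x\in\hat E^m(\Delta^1\times M)$ satisfies
$$\partial_1^*x-\partial_0^*x=a_m\Big(\int R_m(x)\Big)\ .$$
\item The functor $H^m(-;T_{m-1})$ is the largest homotopy invariant subfunctor of $\hat E^m$. Every transformation from $\hat E^m$ to a homotopy invariant presheaf of abelian groups factors uniquely over $I_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\hat F$ be the cofibre of the composition $\cA(\hat E_{m-1})\to\hat E_{m-1}\to\hat E_m$. We claim that both maps in
$$\hat E\longleftarrow\hat E_m\longrightarrow\hat F$$
induce isomorphisms on $\pi_{-m}$ of the sections over any manifold. For the left map this follows from \eqref{seq3} and (a). The fibre of the right map is $\cA(\hat E_{m-1})$, which by \eqref{seq2} is equivalent to $\cA(\tau_{\ge1-m}\cZ(\hat E))$. By Proposition \ref{conn} its sections over any manifold are $(1-m)$-connective. This proves the claim.

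From \eqref{seq1} we get a fibre sequence
\begin{equation}\label{seq4}
\const(T_{m-1})\to\hat F\to\Sigma^{-m}HZ^m\ .
\end{equation}
Its first term is constant and its last term is pure. Hence $S(\hat F)\simeq T_{m-1}$ and $\cZ(\hat F)\simeq\Sigma^{-m}HZ^m$. Since $U\circ\cA\simeq0$ we have $U(\hat F)\simeq T_m$, and $U$ turns \eqref{seq4} into the fibre sequence of Lemma \ref{filt}. So the square \eqref{fracture} for $\hat F$ is the square \eqref{hs}. This shows 1.

We define \eqref{hexagon} as the differential cohomology diagram of $\hat F$. Its upper left corner is identified by Lemma \ref{derham}, 3., because $\cA(\hat F)\simeq\cA(\cZ(\hat F))$. Its curvature map is $R_m$, since both are induced by $\hat E_m\to\Sigma^{-m}HZ^m$. The two injections come from $\cZ(\hat F)^{m-1}(M)=0$, and the two surjections from $\cA(\hat F)^{m+1}(M)=0$. The other exactness statements are parts of the long exact sequences of the rows and columns of \eqref{hs}. The image of $R_m$ is given by the Mayer-Vietoris sequence of this square. This shows 2.

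Let $\beta\in\Omega_m^{m-1}(M)\subseteq Z^m(\Delta^1\times M)$. If we treat the first argument of $\mu$ as the simplex coordinate, then $\mu^*\beta$ belongs to $\Omega_m^{m-1}(\Delta^1\times M)$, and
\begin{equation}\label{mu}
d\mu^*\beta=\beta\ ,\qquad \partial_0^*\mu^*\beta=0\ ,\qquad \partial_1^*\mu^*\beta=\beta\ .
\end{equation}
Take $\beta:=\int R_m(x)$. The class $x-\pr^*\partial_0^*x-a_m(\mu^*\beta)$ is annihilated by $R_m$, so it lies in $H^m(\Delta^1\times M;T_{m-1})$. It is also annihilated by $\partial_0^*$, and hence it is zero. Applying $\partial_1^*$ we get 3.

A class in a homotopy invariant subfunctor of $\hat E^m$ is locally pulled back from the point, and therefore lies in the kernel of $R_m$. By \eqref{mu} every element $a_m(\beta)$ of the kernel of $I_m$ has the form $(\partial_1^*-\partial_0^*)a_m(\mu^*\beta)$. So it is annihilated by any transformation to a homotopy invariant presheaf. This shows 4.
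\end{proof}

\begin{kor}\label{hinv}
The functor $\hat E^m$ is homotopy invariant if and only if $Z^m=0$, and then $\hat E^m\cong H^m(-;T_m)$. If $\hat E^k$ is homotopy invariant for all $k\ne m$, then $\hat E\simeq\hat E\langle m\rangle$.
\end{kor}

\begin{proof}
The first assertion follows from Theorem \ref{main}, 2., and the description of $Z^m$ as a sheafification. Under the second assumption $\cZ(\hat E)\simeq\Sigma^{-m}HZ^m$, and \eqref{hs} is the square \eqref{fracture}.
\end{proof}

For a general $\bC$, Theorem \ref{main} applies to the groups $\pi_{-m}\map(c,\hat E(M))$ for every object $c$ of $\bC$.

\bigskip

We turn to the classification of sheaves. Let $\Cube\subset\Mf$ be the full subcategory on the cubes $\square^n$, $n\ge0$. We fix a smooth non-decreasing function $u:[0,1]\to[0,2/3]$ with $u(t)=t$ for $t\le3/5$, and we set $v(t):=1-u(1-t)$. We let $u$ and $v$ act on $\square^n$ through the first coordinate. For a presheaf $F$ on $\Cube$ we consider the equation
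\begin{equation}\label{equation}
(\id-v^*)\circ(\id-u^*)\simeq0\qquad\text{on }F(\square^n)\text{ for all }n\ge1\ .
\end{equation}
This is a condition in the homotopy category of $\bC$. No null homotopy is chosen.

\begin{theorem}[Classification]\label{class}
The restriction $r:\Sh(\bC)\to\Fun(\Cube^{op},\bC)$ is fully faithful. Its essential image consists of the functors which satisfy \eqref{equation}. The pure sheaves correspond to those with $F(\square^0)\simeq0$.
\end{theorem}

\begin{proof}
First let $\bC=\Sp$. We have
\begin{equation}\label{cut}
u=\id,\ \ uv=v\quad\text{on }[0,3/5)\ ,\qquad v=\id,\ \ uv=u\quad\text{on }(2/5,1]\ .
\end{equation}
So the class $[\id]-[u]-[v]+[uv]\in\pi_0\big(\bS[\square^n](\square^n)\big)$ is locally trivial. By Lemma \ref{contr} it vanishes. Hence every sheaf satisfies \eqref{equation}.

The functor $r$ has the left adjoint $F\mapsto LF_!$, where $F_!$ is the left Kan extension to $\Mf$. Note that $F_!$ agrees with $F$ on cubes. Assume that $F$ satisfies \eqref{equation}. By Lemma \ref{contr}, the unit $F(\square^n)\to(LF_!)(\square^n)$ induces on $\pi_k$ the map from the presheaf $\pi_kF_!$ to its sheafification, evaluated at $\square^n$. By Lemma \ref{abcube} this is an isomorphism. So the unit is an equivalence at $F$. Since $r$ is conservative, the triangle identity shows that the counit is an equivalence at every sheaf. This proves the theorem for spectra.

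In general we view sheaves and presheaves with values in $\bC$ as limit preserving functors on $\bC^{op}$. Since $r$ preserves limits, the case of spectra shows that $r$ is fully faithful, and that $F$ lies in its image exactly if $\map(c,F(-))$ satisfies \eqref{equation} for all $c$. This is equivalent to \eqref{equation} for $F$, as one sees by taking $c=F(\square^n)$ and evaluating on the identity.
\end{proof}

\begin{kor}
Let $\Psi:\bC\to\mathbf{D}$ be a functor between stable presentable $\infty$-categories which preserves finite sums. For every $\hat E\in\Sh(\bC)$ there is a unique $\mathbf{D}$-valued sheaf which agrees with $\Psi\circ\hat E$ on cubes.
\end{kor}

\begin{proof}
The functor $\Psi$ is additive on homotopy categories and so preserves \eqref{equation}.
\end{proof}

Here $\Psi$ need not preserve limits or even be exact. Examples are truncations, Bousfield localizations and the smash product with any spectrum.

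\section{Examples}\label{examples}

\subsection{Hopkins-Singer theories}

Let $\hat E=\mathrm{Diff}^n(E,C,c)$ be the sheaf associated in \cite[Sec.~4.4]{BNV} to a spectrum $E$, a complex of real vector spaces $C$ and a map $c:E\to HC$. It is shown there that $\cZ(\hat E)$ is given by the complex $\sigma^{\ge n}(\Omega\otimes_\R\sigma^{\le n-1}C)$, where $\sigma$ denotes stupid truncation. By the Poincar\'e lemma its cohomology sheaves are concentrated in degree $n$. Thus $T_m\simeq S(\hat E)$ for $m<n$ and $T_m\simeq E$ for $m\ge n$. In degree $n$ the diagram \eqref{hexagon} is the one of \cite{BNV}. In the other degrees Corollary \ref{hinv} gives the familiar description of $\hat E^m$.

\subsection{Functions with values in the circle}\label{exfail}

Let $\hat E$ be the Eilenberg-MacLane sheaf of $C^\infty(-,U(1))$. Then $S(\hat E)\simeq HU(1)^\delta$, $U(\hat E)\simeq\Sigma H\Z$ and $\cZ(\hat E)\simeq H\Omega^1_{cl}$. In degree $1$ the curvature map $R$ of \cite{BNV} is the map
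$$H^2(M;\Z)\to H^1(M;\Omega^1_{cl})\cong H^2(M;\R)\ ,$$
and all of its values are locally trivial. The map $H^1(M;S(\hat E))\to\hat E^1(M)$ is not injective for $M=S^1$. The map $I:\hat E^{-1}(*)\to H^{-1}(*;U(\hat E))$ is $0\to\Z$. So even in this example one cannot keep $S(\hat E)$ and $U(\hat E)$ as the corners of \eqref{hexagon} in all degrees.

\subsection{Theories without forms}

Let $Z$ be an abelian sheaf with $Z(*)=0$, let $T$ be a spectrum, and let $\phi:T\to\Sigma^{-m}U(HZ)$ be any map. The pull-back formed as in \eqref{hs} has $Z^m\cong Z$, $T_m\simeq T$ and $\phi_m\simeq\phi$. Thus the data in Theorem \ref{main} are subject to no constraint. In particular $Z^m$ need not be a sheaf of vector spaces.

One may ask whether the whole sheaf $\hat E$ is a pull-back of a sheaf of chain complexes along a map of constant sheaves. This would force the values of $\cZ(\hat E)$ to be generalized Eilenberg-MacLane spectra. For the sheaf $\hat E(M):=\prod_{p\in M}\bS$ the sphere spectrum is a retract of $\cZ(\hat E)(\Delta^1)$. So the answer is negative, and Theorem \ref{main}, 1., can hold only one degree at a time.

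\subsection{The $K$-theory of vector bundles}

Let $\widehat\ku$ and $\widehat\ku^\nabla$ be the sheafified group completions of the stacks of complex vector bundles without and with connection. Both are connective, and both have underlying spectrum $\ku$ \cite[Sec.~6]{BNV}.

The stalks of $\upi_k\widehat\ku$ are the algebraic $K$-groups of the local rings of germs of smooth complex functions. Hence $\upi_0\widehat\ku$ is constant and $\upi_1\widehat\ku\cong C^\infty(-,\C^\times)$. It follows that $\widehat\ku^m(M)\cong H^m(M;\ku)$ for all $m\ge0$ and all manifolds. In degree $-1$ we get a Hopkins-Singer group with $T_{-1}\simeq\ku$ whose curvatures are closed complex $1$-forms.

For $\widehat\ku^\nabla$ the groups in positive degrees are $H^m(M;\ku)$. In degree $0$ we have $T_0\simeq\ku$. The local curvature of a bundle with connection is the family of its germs, taken in the Grothendieck groups of germs of connections modulo the trivial ones.

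\section{$K$-theory of Snaith type}\label{snaith}

We recall the constructions of \cite[Sec.~6.3]{BNV}. Let $\mathbb BU(1)$ and $\mathbb BU(1)^\nabla$ be the stacks of $U(1)$-bundles without and with connection. The tensor product makes
$$F:=L\Sigma^\infty_+\mathbb BU(1)\ ,\qquad F^\nabla:=L\Sigma^\infty_+\mathbb BU(1)^\nabla$$
into sheaves of ring spectra. For a sheaf $G$ put
$$I_{\widetilde{S^2}}G:=\Fib(I_{S^2}G\to G)\ ,\qquad I_{\overline{S^2}}G:=\colim_V\Fib(I_{S^2}G\to I_VG)\ ,$$
where we restrict to the base point and to its open neighbourhoods $V$, respectively. The Hopf bundle $\mathcal L$ with its standard connection gives Bott classes $b=[\mathcal L]-1$ and $\hat b=[\mathcal L,\nabla]-1$ on $S^2$. Taking colimits along the multiplication by these classes one defines
\begin{gather*}
\widehat\KU_{Snaith}:=\colim_nI^n_{\overline{S^2}}F\ ,\qquad \widehat\KU_{Snaith,0}:=\colim_nI^n_{\widetilde{S^2}}F\ ,\\
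\widehat\KU^\nabla_{Snaith,0}:=\colim_nI^n_{\widetilde{S^2}}F^\nabla\ .
\end{gather*}
As shown in \cite{BNV}, the functor $U$ maps all three towers to the one defining $\Sigma^\infty_+BU(1)[b^{-1}]$. This spectrum is $\KU$ by Snaith's theorem \cite{Sn}. We write $X_n:=(S^2)^n$.

\begin{lem}\label{tower}
Let $K=\colim_nG_n$ be one of these three sheaves, and let $M$ be compact. Then $\pi_*K(M)\cong\colim_n\pi_*G_n(M)$. The map $\pi_*G_n(M)\to\pi_*G_0(X_n\times M)$ is injective, and the transition maps are given by the external product with the Bott class.
\end{lem}

\begin{proof}
The first assertion is (c), and the last one holds by definition. For the injectivity it suffices, by induction, to treat a single sphere and an arbitrary sheaf $G$. The sheaf $I_{\widetilde{S^2}}G$ is a retract of $I_{S^2}G$. By (c) the spectrum $(I_{\overline{S^2}}G)(M)$ is the fibre of $G(S^2\times M)\to\colim_VG(V\times M)$. This map is surjective on homotopy groups, since for every $V$ there is a smooth map $S^2\to V$ which is the identity near the base point.
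\end{proof}

\subsection{The case without connections}

\begin{theorem}\label{sn1}
We have $\widehat\KU_{Snaith}\simeq\widehat\KU_{Snaith,0}\simeq\const(\KU)$. Consequently $U$ induces an equivalence $\map(\widehat\ku,\widehat\KU_{Snaith})\simeq\map(\ku,\KU)$.
\end{theorem}

\begin{proof}
Let $K=\colim_nG_n$ be one of the two sheaves, let $M$ be compact, and let $x\in\pi_*G_n(\Delta^1\times M)$. The class $b$ is locally trivial because the Hopf bundle is. Hence so is the class $b\times x\in\pi_*F(X_{n+1}\times\Delta^1\times M)$. By Theorem \ref{local} it is fixed by $\pr^*\partial_0^*$. In view of Lemma \ref{tower}, the split injection $\pr^*:\pi_*K(M)\to\pi_*K(\Delta^1\times M)$ is therefore surjective. Since cubes detect equivalences, $K$ is homotopy invariant. The last assertion is the adjunction between $U$ and $\const$.
\end{proof}

\subsection{The case with connections}

From now on $K:=\widehat\KU^\nabla_{Snaith,0}$. The class $\hat b$ is not locally trivial, and the outcome is different.

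\begin{theorem}\label{sn2}
For every map $\Phi:\widehat\ku^\nabla\to K$ the underlying map $U(\Phi):\ku\to\KU$ is zero on all homotopy groups. In particular, the canonical map $\ku\to\KU$ has no refinement to a map $\widehat\ku^\nabla\to K$.
\end{theorem}

The idea is that the Chern character form of a $K$-valued characteristic class must be the Laplace transform of a measure. The model for this is the measure of Duistermaat-Heckman \cite{DH}.

We first construct the Chern character form. For a unitary connection we write $\Theta:=\frac{i}{2\pi}R^\nabla$. Let $\omega$ be this form for the Hopf bundle, and orient $S^2$ so that $\int_{S^2}\omega=1$. Let $\Z[\Omega^2_{cl}]$ be the sheafified group ring of the sheaf of closed real $2$-forms. The homomorphism $\Theta:\mathbb BU(1)^\nabla\to\Omega^2_{cl}$ induces natural ring homomorphisms
$$\ell:\pi_0F^\nabla(Y)\to\Z[\Omega^2_{cl}](Y)\ ,\qquad \ell(\hat b)=[\omega]-[0]\ .$$
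Locally $\ell(y)$ is a finite sum $\sum_am_a[\alpha_a]$. The forms $\sum_am_ae^{\alpha_a}$ glue to a closed form $\exp(y)$ on $Y$.

Let $M$ be compact, and let $x\in K^0(M)$ be represented by $y\in\pi_0F^\nabla(X_n\times M)$ as in Lemma \ref{tower}. We define
\begin{equation}\label{chform}
\ch(x):=\int_{X_n}\exp(y)\ .
\end{equation}
This does not depend on $n$, since $\int_{S^2}(e^\omega-1)=1$. It is natural in $M$, and so it extends to all manifolds by restriction to compact neighbourhoods.

For compact $M$ the form $\ch(x)$ represents the Chern character of $I(x)\in H^0(M;\KU)$. Indeed, the component of degree $2j$ of $\exp$ is induced by a map of sheaves $F^\nabla\to H\Omega^{2j}_{cl}$. By Chern-Weil theory its underlying map $\Sigma^\infty_+BU(1)\to\Sigma^{2j}H\R$ is the $j$-th component of the Chern character of the universal line bundle, compare \cite[Sec.~5.2]{BNV}. So $\exp(y)$ represents the Chern character of the $K$-theory class on $X_n\times M$ determined by $y$. This class is the product of $I(x)$ with $n$ Bott classes, and the integration removes them.

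\bigskip

Let $\fh$ be the space of hermitian $N\times N$-matrices. By a \emph{characteristic class} $\kappa$ we mean an assignment of classes $\kappa(V,\nabla)\in K^0(M)$ to the isomorphism classes of hermitian bundles of rank $N$ with unitary connection, compatible with pull-back. Freed and Hopkins \cite[Thm.~7.20]{FH} proved that the natural differential forms of a connection are exactly the Chern-Weil forms. So there are $U(N)$-invariant polynomials $P_j$ on $\fh$, homogeneous of degree $j$, such that on manifolds without boundary
$$\ch(\kappa(V,\nabla))=\sum_{j\ge0}\frac{1}{j!}P_j(\Theta)\ .$$

\begin{lem}\label{measure}
For every characteristic class $\kappa$ there is a finite signed Borel measure $\nu$ of compact support on $\fh^*$ such that
$$P_j(X)=\int_{\fh^*}\langle\lambda,X\rangle^j\,d\nu(\lambda)\qquad\text{for all }j\ge0\text{ and }X\in\fh\ .$$
\end{lem}

\begin{proof}
For a finite-dimensional real vector space $W$ we set
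$$\Gamma(W):=\colim_n\prod_{p\in X_n}\Z[\Lambda^2(T_pX_n\oplus W)^*]\ ,$$
where the transition map sends $\xi$ to the family $(q,p)\mapsto([\omega_q]-[0])\,\xi(p)$. The transition maps are injective, since the group ring of a torsion-free abelian group has no zero divisors.

Given $x\in K^0(W)$, we restrict it to a compact neighbourhood of $0$, represent it by some $y$, and evaluate $\ell(y)$ at the points $(p,0)$. This defines a map $\ev:K^0(W)\to\Gamma(W)$ which is natural for linear maps. The element $\ev(x)$ has a representative which is locally in $p$ a finite sum $\sum_am_a[\alpha_a(p)]$ with continuous $\alpha_a$. For any representative of this kind, the value of $\ch(x)$ at $0$ is $\int_{X_n}\sum_am_ae^{\alpha_a}$.

For $r\ge1$ we consider $W_r:=\fh^r\oplus\R^r$ with coordinates $x_k\in\fh$ and $y_k\in\R$. On the trivial bundle over $W_r$ we take the connection
$$\nabla_r:=d-2\pi i\sum_{k=1}^rx_k\,dy_k\ .$$
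The value of its form $\Theta$ at the origin is $\Theta_r:=\sum_kdx_k\wedge dy_k$. We put $\xi_r:=\ev(\kappa(\nabla_r))\in\Gamma(W_r)$.

The group $GL_r^+(\R)$ acts on $W_r=\fh\otimes\R^r\oplus(\R^r)^*$ and preserves $\nabla_r$. So it fixes $\xi_r$. As the transition maps are injective, it fixes every component $\xi_r(p)$ of a representative. It therefore permutes the finitely many $2$-forms occurring in $\xi_r(p)$. Being connected, it fixes each of them. The invariant elements of $\Lambda^2(T_pX_n\oplus W_r)^*$ are exactly the forms
\begin{equation}\label{invariant}
\eta+\langle\lambda,\Theta_r\rangle\ ,\qquad \eta\in\Lambda^2T_p^*X_n\ ,\quad\lambda\in\fh^*\ .
\end{equation}
To see this, note that the positive scalar matrices fix only the summands $\Lambda^2T_p^*X_n$ and $\fh^*\otimes(\R^r)^*\otimes\R^r$, and that the invariants in $(\R^r)^*\otimes\R^r$ are the multiples of the identity.

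We now fix $n$ and a representative of $\xi_1$ on $X_n$ with local expressions as above. The linear projection onto the invariant forms does not change $\xi_1(p)$. So we can write, locally in $p$,
\begin{equation}\label{xi}
\xi_1(p)=\sum_am_a\big[\eta_a(p)+\langle\lambda_a(p),\Theta_1\rangle\big]
\end{equation}
with continuous $\eta_a$ and $\lambda_a$. The inclusion $W_1\subseteq W_r$ pulls $\nabla_r$ back to $\nabla_1$, and hence $\xi_r$ to $\xi_1$. It also preserves the parameters $(\eta,\lambda)$ in \eqref{invariant}, so the restriction is injective on the invariant elements of $\Gamma(W_r)$. It follows that $\xi_r$ is represented on the same $X_n$ by \eqref{xi} with $\Theta_r$ in place of $\Theta_1$.

For a continuous function $\varphi$ on $\fh^*$ we define
$$\int_{\fh^*}\varphi\,d\nu:=\int_{X_n}\sum_am_a\,\varphi(\lambda_a)\,\frac{\eta_a^n}{n!}\ .$$
The integrand at $p$ depends only on $\xi_1(p)$, and it is continuous in $p$. Since $X_n$ is compact, the integral is bounded by a constant times the supremum of $|\varphi|$ on a fixed compact set. So we have defined a finite signed measure of compact support, and it does not depend on $r$. For every $r$ we get
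$$\sum_j\frac{1}{j!}P_j(\Theta_r)=\ch(\kappa(\nabla_r))|_0=\int_{\fh^*}e^{\langle\lambda,\Theta_r\rangle}\,d\nu(\lambda)\ .$$
We pull this back along the linear map $\R^{2r}\to W_r$ given by $x_k=s_kX$. Then $\Theta_r$ becomes $X\sum_kds_k\wedge dy_k$. Comparing the components of degree $2j$ gives the assertion for $j\le r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sn2}]
Let $f:=U(\Phi)$ act on $\pi_{2j}$ by the integer $c_j$, and put $g(z):=\sum_jc_jz^j/j!$. A bundle with connection has a class in $\widehat\ku^{\nabla,0}$ whose underlying class is the class of the bundle. Applying $\Phi$ we get a characteristic class $\kappa$ for every rank $N$.

A map of spectra is rationally determined by its effect on homotopy groups. So on closed manifolds the class of $P_j(\Theta)$ is $c_j$ times that of $\Tr\Theta^j$. An invariant polynomial is determined by its Chern-Weil classes on products of complex projective spaces. Hence $P_j(X)=c_j\Tr X^j$. Let $\nu_N$ be the measure of Lemma \ref{measure}. The case $N=1$ shows that $g$ is entire, and for all $N$ we have
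\begin{equation}\label{laplace}
\Tr g(zX)=\int_{\fh^*}e^{z\langle\lambda,X\rangle}\,d\nu_N(\lambda)\ ,\qquad z\in\C\ ,\ X\in\fh\ .
\end{equation}

We first use $N=1$. The series $g$ is the Chern character of the image under $f$ of the universal line bundle on $\C P^\infty$. So $g(z)=h(e^z-1)$ for some $h\in\Z[[w]]$. Choose an integer $B\ge1$ such that $\nu_1$ is supported in $[-B,B]$. Then \eqref{laplace} gives the identity of formal power series
$$(1+w)^Bh(w)=\sum_{j\ge0}w^j\int\binom{\lambda+B}{j}\,d\nu_1(\lambda)\ .$$
For $t\in[0,2B]$ and $j\ge2B$ we have $\big|\binom{t}{j+1}\big|\le\frac{j}{j+1}\big|\binom tj\big|$. Hence the coefficients on the right tend to zero. They are integers, so almost all of them vanish. Thus $g$ is a finite sum
$$g(z)=\sum_{k\in\Z}n_ke^{kz}\ .$$

Next we use $N=2$. The hermitian matrices $Y$ with eigenvalues $1$ and $-1$ form the unit sphere in the three-dimensional euclidean space of traceless hermitian matrices. We insert $z=i$ and $X=s\cdot1+tY$ in \eqref{laplace} and average over $Y$. If $\lambda'$ denotes the restriction of $\lambda$ to the traceless matrices, then
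$$2\sum_kn_ke^{iks}\cos(kt)=\int_{\fh^*}e^{is\langle\lambda,1\rangle}\,\frac{\sin(t|\lambda'|)}{t|\lambda'|}\,d\nu_2(\lambda)\ ,$$
where the quotient is read as $1$ for $\lambda'=0$. By dominated convergence the right side has a limit as $t\to\infty$. The left side is periodic in $t$, so it is independent of $t$. Hence $n_ke^{iks}+n_{-k}e^{-iks}=0$ for all $k>0$ and all $s$. We conclude that $g$ is constant, i.e.\ $c_j=0$ for $j\ge1$.

Finally we apply $f$ to the complex orientation in $H^2(\C P^\infty;\ku)$. Its Chern character is $\sum_{j\ge0}z^{j+1}/(j+1)!$, where the $j$-th term has coefficients in $\pi_{2j}\ku\otimes\mathbb Q$. So its image under $f$ has Chern character $c_0z$. This forces $c_0\log(1+w)\in\Z[[w]]$, and therefore $c_0=0$.
\end{proof}

\section{Technical results about locally trivial classes}\label{tech}

This section uses only the material of Section \ref{prelim}. The first proof follows Steenrod's method of moving a section across a cylinder in small steps.

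\begin{prop}\label{steenrod}
Let $F$ be a sheaf of spectra and let $x\in\pi_kF(\Delta^1\times M)$ be locally trivial. Then $x=\pr^*\partial_0^*x$. In particular, smoothly homotopic maps have the same effect on locally trivial classes.
\end{prop}

\begin{proof}
We can assume $k=0$. It suffices to show $\partial_0^*x=\partial_1^*x$ for all $M$ and $x$, because we can then apply this to $\mu^*x$. We call an open subset of $X:=\Delta^1\times M$ small if $x$ vanishes on it.

We first construct a locally finite partition of unity $(\sigma_k)_{k\ge1}$ on $M$ with the following property. Define $s_k:M\to X$ by $s_k(p):=(\sigma_1(p)+\dots+\sigma_k(p),p)$. Then for every $k\ge1$ there is a small set $V_k$ which contains both $s_{k-1}(\supp\sigma_k)$ and $s_k(\supp\sigma_k)$.

Start with a locally finite partition of unity $(\rho_j)_{j\ge1}$ with compact supports. For fixed $j$ consider
$$h(t,p):=\big(\rho_1(p)+\dots+\rho_{j-1}(p)+t\rho_j(p),\,p\big)\ .$$
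By the Lebesgue lemma there are an integer $l$ and open sets $W_1,\dots,W_e$ covering $\supp\rho_j$ such that each $h([\frac{i-1}{l},\frac il]\times W_a)$ lies in a small set. Choose smooth functions $\chi_a\ge0$, supported in $W_a$, whose sum is $1$ on $\supp\rho_j$. We replace $\rho_j$ by $l$ consecutive copies of the block $\rho_j\chi_1/l,\dots,\rho_j\chi_e/l$. Within the $i$-th copy, all points $s_k(p)$ and $s_{k-1}(p)$ with $p\in\supp\rho_j$ have the form $h(t,p)$ with $t\in[\frac{i-1}{l},\frac il]$. So the resulting sequence has the required property.

We now represent $x$ by a map of sheaves of spaces $X\to\Omega^\infty F$. Since $x$ vanishes on $V_k$, this map factors over the push-out $X/V_k$ of $*\leftarrow V_k\to X$. The push-out is a sheaf of sets, because $V_k\to X$ is a monomorphism. The images of $s_{k-1}$ and $s_k$ in $(X/V_k)(M)$ agree on $M\setminus\supp\sigma_k$ and on $s_{k-1}^{-1}(V_k)\cap s_k^{-1}(V_k)$. These two open sets cover $M$, so the images are equal. We obtain a path $e_k$ from $s_{k-1}^*x$ to $s_k^*x$ in $\Omega^\infty F(M)$. On $M\setminus\supp\sigma_k$ we have $s_{k-1}=s_k$, so $e_k$ restricts to a loop there. This loop is null homotopic, since it comes from a discrete space.

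The open sets $O_n:=M\setminus\bigcup_{k>n}\supp\sigma_k$ increase and exhaust $M$, and $s_n=\partial_1$ on $O_n$. Let $P$ be the sheaf on $M$ of paths from $\partial_0^*x$ to $\partial_1^*x$. The concatenation of $e_1,\dots,e_n$ gives an element of $\pi_0P(O_n)$. These elements are compatible under restriction, since $e_{n+1}$ is null homotopic on $O_n$. We have $P(M)\simeq\lim_nP(O_n)$, and for a tower of spaces the map $\pi_0\lim_n\to\lim_n\pi_0$ is surjective. Hence $P(M)$ is not empty.
\end{proof}

As mentioned in the introduction, the case $M=\R^n$ of the next lemma also follows from the delooping theorem of \cite{Pav1} and \cite{SaS}.

\begin{lem}\label{contr}
If $M$ is smoothly contractible, then $\pi_kF(M)\to(\upi_kF)(M)$ is an isomorphism for every sheaf of spectra $F$ and every $k$.
\end{lem}

\begin{proof}
Let $G$ be a sheaf with $\upi_jG=0$. Every class in $\pi_jG(M)$ is locally trivial. By Proposition \ref{steenrod} it equals its pull-back along a constant map, which is zero. We apply this to $G=\tau_{\ge k+1}F$ with $j=k$ and $j=k-1$. We get $\pi_kF(M)\cong\pi_k(\tau_{\le k}F)(M)$, and the latter group is $(\upi_kF)(M)$ by (a).
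\end{proof}

The second assertion below should be compared with (b). For $\cA(F)$ the loss of connectivity by $\dim M$ does not occur.

\begin{prop}\label{conn}
Let $F$ be an $n$-connective sheaf of spectra. Then $\bs F\to\cH(F)$ is an equivalence, and the spectrum $\cA(F)(M)$ is $n$-connective for every manifold $M$.
\end{prop}

\begin{proof}
We can assume $n=0$. Let $D_j$ be the cofibre of $\pr^*:F\to I_{\Delta^j}F$. Then $D_\bullet$ is a simplicial sheaf with $D_0\simeq0$. The map $\pi_kF(M)\to\pi_kF(\Delta^j\times M)$ is split injective. For $k<0$ all classes in its target are locally trivial, so it is also surjective by Proposition \ref{steenrod}. Hence all spectra $D_j(M)$ are connective.

The objectwise realization $D$ of $D_\bullet$ is the cofibre of $F\to\bs F$. The $j$-th graded piece of its skeletal filtration is a retract of $\Sigma^jD_j$. Consequently $D$ is objectwise $1$-connective, its skeleta $D^{(l)}$ are sheaves, and $D/D^{(l)}$ is objectwise $(l+1)$-connective.

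The cofibre of $D(M)\to(LD)(M)$ does not change if we replace $D$ by $D/D^{(l)}$. By (b) it is therefore $(l+1-\dim M)$-connective for every $l$, and so it vanishes. Thus $D$ and $\bs F$ are sheaves. Theorem \ref{bnv}, 1., now gives $\bs F\simeq\cH(F)$ and $\cA(F)\simeq\Sigma^{-1}D$.
\end{proof}

Equation \eqref{equation} has the shape of the additivity property of local functionals in field theory. The decomposition into small pieces in the next proof is analogous to the one used there, see \cite[Sec.~3]{BDF}.

\begin{lem}\label{abcube}
Let $P$ be a presheaf of abelian groups on $\Mf$ which satisfies \eqref{equation}, and let $P^{sh}$ be its sheafification. Then $P(\square^n)\to P^{sh}(\square^n)$ is an isomorphism for all $n$.
\end{lem}

\begin{proof}
The case $n=0$ is clear. By \eqref{cut} the sheaf $P^{sh}$ satisfies \eqref{equation}, too. We claim that for every $\epsilon>0$ there are finitely many smooth maps $g:\square^n\to\square^n$, with images of diameter less than $\epsilon$, and signs, such that
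\begin{equation}\label{pieces}
\id=\sum_g\pm g^*
\end{equation}
on every abelian presheaf satisfying \eqref{equation}.

The equation says that $\id=u^*+v^*-(uv)^*$. By conjugation with permutations it holds in each coordinate. The product of these $n$ identities has the form \eqref{pieces}, where each $g$ is a product of the maps $u$, $v$ and $uv$. Every such $g$ factors as $\iota_g\circ g'$, where $g'$ is a smooth self-map of the cube and $\iota_g$ is a homothety of ratio $2/3$ of the cube into itself. We insert the same identity between $\iota_g$ and $g'$, and we repeat this. After $l$ steps all images lie in cubes of side $(2/3)^l$. This proves the claim.

Let $x\in P(\square^n)$ map to zero. Then it vanishes on an open covering. If $\epsilon$ is a Lebesgue number of this covering, then all $g^*x$ vanish, and so $x=0$. Similarly, a section $y\in P^{sh}(\square^n)$ lifts to $P$ on an open covering. For small $\epsilon$ every $g^*y$ lifts to $P(\square^n)$, and by \eqref{pieces} so does $y$.
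\end{proof}

\end{document}
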